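\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,algorithm,algorithmic,paralist}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\INPUT}{\item[{\bf Input:}]}
\newcommand{\OUTPUT}{\item[{\bf Output:}]}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{clm}[theorem]{Claim}
\newcommand{\E}[1]{{\bf E}\left[#1\right]}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}

\title{Tight Bounds for the Matroid Secretary Problem\\
with Adversarial Order and Random Assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

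\begin{abstract}
We study the matroid secretary problem in which a hidden list of weights is
assigned to the elements at random and an adversary chooses the order of arrival.
When the matroid is known, we give an $\ee$-competitive algorithm. This ratio is
optimal already in rank one. It improves the ratios $40/(1-1/\ee)$ of Oveis Gharan
and Vondr\'ak \cite{OV13} and $16/(1-1/\ee)$ of Soto \cite{SotoPhD}. The main tool
is an online procedure that splits a union of disjoint bases into rank-one problems
of equal size.

When only the number of elements $n$ is known, we show that the optimal ratio lies
between $H_n$ and $H_{n-1}+1$, where $H_n$ is the $n$-th harmonic number. This
closes the gap between $\Omega(\log n/\log\log n)$ and $O(\log r\log n)$, for rank
$r$, that was left open in \cite{OV13}.
\end{abstract}

\section{Introduction}

In the classical secretary problem, candidates appear in random order and one of
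them must be hired on the spot. The best candidate can be found with probability
$1/\ee$, and no larger constant is possible \cite{Dynkin63}. Babaioff, Immorlica
and Kleinberg \cite{BIK07} extended the problem to matroids, with applications to
online auctions in mind.

\paragraph{Matroid secretary problem.}
The $n$ elements of a matroid $\cM=(E,\cI)$ of rank $r$ arrive one at a time, and
each reveals a non-negative weight. An algorithm must select or reject each element
before the next one arrives, keeping the selected set $\alg$ independent. It is a
$\gamma$-approximation, or $\gamma$-competitive, if
$\E{w(\alg)}\ge\E{w(\opt)}/\gamma$ on every instance, where $\opt$ is a
maximum-weight independent set.

\medskip
We use the classification of models from \cite{OV13}.
\begin{compactitem}
\item {\em Order.} It is uniformly random (RO), or fixed by an adversary and not
announced (AO).
\item {\em Weights.} An adversary fixes a hidden list of $n$ weights. The list is
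matched to $E$ by the adversary (AA) or by a uniformly random bijection (RA).
\item {\em Information.} The algorithm is given the matroid (MK), only $n$ (MN),
or nothing (MU). In the last two cases it can test independence only among
elements that have arrived.
\end{compactitem}
This paper is about the three AO-RA models. They include the case of weights drawn
i.i.d.\ from an unknown distribution.

\subsection{Recent related work}

Soto \cite{Soto13} gave the first constant ratio for RO-RA-MK, by decomposing the
matroid into uniformly dense minors. Oveis Gharan and Vondr\'ak \cite{OV13} showed
that the random order is not needed, and obtained the ratio
$40/(1-1/\ee)\approx63.3$ for AO-RA-MK. Soto \cite{SotoPhD} lowered it to
$16/(1-1/\ee)\approx25.3$, which is the best bound we know of. For AO-RA-MN, the
bounds in \cite{OV13} are $O(\log r\log n)$ and $\Omega(\log n/\log\log n)$, and
closing this gap is posed there as an open question. Santiago, Sergeev and
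Zenklusen \cite{SSZ23} obtained a constant for RO-RA-MN. Their result allows an
adversarial order, but only after a random sample of the elements has been seen.

The random-order problem has recently been settled. Singla \cite{Singla26} proved
a ratio of $4$ for RO-AA-MN, and Huang \cite{Huang26} proved the optimal ratio
$\ee$; see also the joint paper \cite{ABHHMS26}. For a fixed order, Abdi et al.\
\cite{ABHHMS26} achieve ratio $2$ given one advance sample for each element.
Esfandiari and Hajiaghayi \cite{EH26} collect a $0.6767$ fraction of the optimum
when the weights are i.i.d.\ from a known distribution. The AO-RA models provide
neither a random order nor advance information about the weights, and we do not
use these results.

On the negative side, Correa, D\"utting, Fischer and Schewior \cite{CDFS19} proved
the following. For every $\delta>0$, every large enough $n$ and every rule for
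selecting one of $n$ i.i.d.\ values, there is a distribution on which the rule
earns at most $1/\ee+\delta$ times the expected maximum. Conditioning on the list
of values shows that no ratio below $\ee$ is possible in AO-RA-MK, even for rank
one.

\subsection{Our results}

\paragraph{Known matroid.}
We give an $\ee$-approximation for AO-RA-MK on every matroid
(Theorem~\ref{thm:main}). The algorithm uses the weights only through comparisons.
It makes polynomially many oracle calls and arithmetic operations.

Like \cite{Soto13,OV13}, we start from the principal minors. There are two further
steps. First, we distribute the elements of each minor online among ``lanes'' of
equal size, so that one element may be taken from every lane. Reductions to a fixed
partition matroid face known barriers \cite{AKKG23}. Our partition is not fixed: it
reacts to earlier selections. It is maintained by exchanges between independent
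sets, a device that Adamczyk and W{\l}odarczyk \cite{AW18} used for random
arrivals. Second, the lanes share their samples. A single observed weight is
informative for all lanes, but it uses up room in only one. This recovers the
factor that is otherwise lost by treating the minors separately.

\paragraph{Unknown matroid.}
For AO-RA-MN we give an $(H_{n-1}+1)$-approximation (Theorem~\ref{thm:unknown}),
and we show that no algorithm beats $H_n$ (Theorem~\ref{thm:hard}). The same two
numbers appear in \cite{OV13} for the problem of picking the best of an unknown
number of candidates by comparisons. We extend the upper bound to all matroids, and
the lower bound to expected weight and to algorithms that see numerical values. For
AO-RA-MU we remove the factor $\log r$ from the bound of \cite{OV13}.
Table~\ref{tab:results} collects the results.

\begin{table}[htb]
\centering
\begin{tabular}{||c||c|c|c||}\hline
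Problem & Earlier approximation & New approximation & Hardness\\ \hline\hline
AO-RA-MK & $16/(1-1/\ee)$ & $\ee$ & $\ee$ \cite{CDFS19}\\ \hline
AO-RA-MN & $O(\log r\log n)$ & $H_{n-1}+1$ & $H_n$ (new)\\ \hline
AO-RA-MU & $O(\frac1\eps\log r\log^{1+\eps}n)$ & $O(\frac1\eps\log^{1+\eps}n)$
 & $H_n$ (new)\\ \hline
\end{tabular}
\caption{Earlier and new bounds}
\label{tab:results}
\end{table}

\paragraph{Organization.}
Section~\ref{sec:known} treats known matroids and Section~\ref{sec:unknown} treats
unknown matroids. Section~\ref{sec:open} lists the questions that remain.

\section{Optimal approximation for adversarial order and random assignment}
\label{sec:known}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} is an $\ee$-approximation in the AO-RA-MK model.
\end{theorem}

We first fix notation. Our algorithms ignore loops and their weights. After
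conditioning on the weights given to the non-loops, we may therefore assume that
$\cM$ has no loops. Let $e_1,\ldots,e_n$ be the order of arrival, and let
$w_1\ge\dots\ge w_n\ge w_{n+1}=0$ be the weights. Ties are broken by independent
random keys, so the ranking of the elements is uniformly random. Let $S_k$ be the
set of the $k$ heaviest elements. Then
\[
w(\opt)=\sum_{k=1}^n(w_k-w_{k+1})\rank(S_k),\qquad
w(\alg)=\sum_{k=1}^n(w_k-w_{k+1})\,|\alg\cap S_k|.
\]
To obtain ratio $\gamma$, it is thus enough to show that
\begin{equation}\label{eq:goal}
\E{|\alg\cap S_k|}\ge\frac1\gamma\,\E{\rank(S_k)}\qquad\text{for }k=1,\ldots,n.
\end{equation}
Let $J_t$ be the rank of $e_t$ among $e_1,\ldots,e_t$, with $1$ meaning heaviest.
The variables $J_t$ are independent, and $J_t$ is uniform on $\{1,\ldots,t\}$.

A matroid on a ground set $E'$ is {\em uniformly dense} with density
$d=|E'|/\rank(E')$ if $|S|\le d\rank(S)$ for all $S\subseteq E'$. We use the
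principal sequence of $\cM$ (see \cite{Soto13}). This is a chain
$\emptyset=F_0\subset F_1\subset\dots\subset F_g=E$, computable in polynomial time,
such that the minors $\cM_i=(\cM/F_{i-1})|(F_i\setminus F_{i-1})$ are uniformly
dense with densities $d_1>\dots>d_g$. Let $\cM_i$ have $n_i$ elements and rank
$r_i$, so that $d_i=n_i/r_i$. A union of independent sets, one from each $\cM_i$,
is independent in $\cM$.

For every $i$ we have $\E{\rank(S_k)}\le\rank(F_i)+\frac kn|E\setminus F_i|$. As in
\cite{Soto13}, we take $i$ to be the number of minors with density at least $n/k$,
and get
\begin{equation}\label{eq:bench}
\E{\rank(S_k)}\le\sum_{i=1}^g r_i\min\{1,kd_i/n\}.
\end{equation}

\subsection{Splitting a union of bases into lanes}

Suppose that a matroid $\cN$ of rank $\rho$ is the disjoint union of $D$ bases. We
set up $\rho$ {\em lanes}, all initially open. Each arriving element is either
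discarded or assigned to an open lane. Once an element has been assigned, we may
choose to select it, and doing so closes its lane.

\begin{lemma}\label{lem:lanes}
There is a deterministic polynomial-time rule for discarding and assigning elements
such that, for any order of arrival and any choices to select:
\begin{compactenum}
\item[(i)] each assigned element forms an independent set together with the
elements selected before it;
\item[(ii)] every lane receives at most $D$ elements, and a lane that is never
closed receives exactly $D$.
\end{compactenum}
\end{lemma}

\begin{proof}
Let $A$ be the set selected so far. The {\em room} of an open lane is $D$ minus the
number of elements it has received. We maintain disjoint sets $I_1,\ldots,I_D$ of
unprocessed elements such that
\begin{equation}\label{eq:inv}
I_i\text{ is independent in }\cN/A,\qquad
|I_i|=\text{the number of open lanes with room at least }i.
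\end{equation}
Initially these sets are the $D$ bases. Put $I_{D+1}=\emptyset$. Spans and circuits
below refer to $\cN/A$.

Suppose that $f$ arrives. If $f$ lies in none of the sets, discard it. Otherwise
let $I_i$ be the set containing $f$, and apply the following moves for as long as
possible.
\begin{compactitem}
\item Suppose that $f\in\spn(I_h)$ for some $h>i$, and let $C$ be the circuit in
$I_h+f$. Since $f\notin\spn(I_i-f)$, some $f'\in C-f$ lies outside $\spn(I_i-f)$.
Then $I_i-f+f'$ and $I_h-f'+f$ are both independent. Exchange $f$ and $f'$.
\item If $|I_{i+1}|=|I_i|$, interchange the sets $I_i$ and $I_{i+1}$.
\end{compactitem}
Each move preserves \eqref{eq:inv} and increases the index $i$ of the set
containing $f$. When no move applies, $I_h+f$ is independent for all $h>i$, and
$|I_{i+1}|<|I_i|$. The latter means that some open lane has room exactly $i$.
Assign $f$ to that lane and remove $f$ from $I_i$.

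If $f$ is not selected, the room of the lane drops to $i-1$, and \eqref{eq:inv}
holds. If $f$ is selected, the lane closes, so each of $I_1,\ldots,I_i$ has to lose
one element. The set $I_i$ has already lost $f$. For each $h<i$, remove one element
of $I_h$ so that $I_h+f$ is independent. This is possible because $I_h$ is nonempty
and $I_h+f$ contains at most one circuit, which is not $\{f\}$. All the sets are
now independent in $\cN/(A+f)$, so \eqref{eq:inv} holds again.

An assigned element belongs to an independent set of $\cN/A$, which gives (i). Only
lanes with positive room receive elements. At the end $I_1$ is empty, so every open
lane has room $0$. This gives (ii).
\end{proof}

\subsection{The algorithm for general matroids}

The densities $d_i$ need not be integers. We therefore replace each element of
$\cM_i$ by $r_i$ parallel copies, and call the result $\cN_i$. Every set $S$ of
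copies satisfies $|S|\le n_i\rank(S)$. By Edmonds' theorem \cite{Edmonds65}, this
is the condition for $\cN_i$ to be partitioned into $n_i$ independent sets. Since
$\cN_i$ has $n_ir_i$ elements, these sets are bases. Lemma~\ref{lem:lanes} now
gives $r_i$ lanes for $\cN_i$, and we say that each has {\em length} $d_i$. The
lengths of all lanes of all minors add up to $n$.

We first describe a process that never looks at the weights, which we call the
{\em blind process}. Step $t$ occupies the time interval $(t-1,t]$. If $e_t$
belongs to $\cM_i$, its copies are given one after another to the rule of
Lemma~\ref{lem:lanes} for $\cN_i$, and each copy takes time $1/r_i$. A lane is
{\em served} while the current copy is assigned to it. So at most one lane is
served at any time. A lane that never closes is served for a total time equal to
its length.

A lane of length $d$ is {\em dominant} if $d>4n/5$, and {\em ordinary} otherwise.
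There is at most one dominant lane. Put $\alpha=8/17$. Each lane has a {\em start
time} $T$ and a {\em level} function $j(s)$:
\[
\text{ordinary: }\ T=\alpha d,\quad
j(s)=\begin{cases}1,&s<2T,\\ 2,&s\ge2T;\end{cases}
\qquad\qquad
\text{dominant: }\ T=d/\ee,\quad j(s)=1.
\]
A lane selects nothing before time $T$. At time $T$ its {\em clock} $s$ is set to
$T$, and from then on the clock advances only while the lane is served. In
particular, the clock never runs ahead of real time. While the clock advances, the
lane {\em fires} with hazard rate $j(s)/s$. When it fires, the current copy is
selected and the lane closes. Equivalently, each lane independently draws a value
$Z\ge T$ with this hazard rate, and fires when its clock reaches $Z$.

By Lemma~\ref{lem:lanes}(i), at most one lane fires in each step, and the elements
with a selected copy form an independent set of $\cM$. Algorithm~\ref{alg:main}
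runs the blind process, but arranges for the firings to occur on heavy elements.

\begin{algorithm}[htb]
\caption{Lane algorithm for the AO-RA-MK model}
\label{alg:main}
\begin{algorithmic}[1]
\INPUT A matroid $\cM=(E,\cI)$ without loops.
\OUTPUT An independent set $\alg\subseteq E$.
\STATE Compute the principal minors, set up the lanes, and let
$\alg\leftarrow\emptyset$.
\FOR{$t=1,\ldots,n$}
\STATE Let $a_t$ be the probability that the blind process, from its current state,
fires in step $t$.
\STATE Draw $\xi_t$ uniformly from $[0,1)$ and let $U_t\leftarrow(J_t-\xi_t)/t$.
\IF{$U_t\le a_t$}
\STATE Add $e_t$ to $\alg$. Run step $t$ with fresh randomness, conditioned on a
firing.
\ELSE
\STATE Run step $t$ with no firing.
\ENDIF
\ENDFOR
\RETURN $\alg$
\end{algorithmic}
\end{algorithm}

The variable $U_t$ is uniform on $(0,1]$ and independent of the past. Hence the
simulated process has exactly the law of the blind process, and $\alg$ is
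independent. To carry out a step, the algorithm processes the at most $r$ copies of
$e_t$ on the assumption that none is selected. This yields an explicit firing
probability for each copy, and hence $a_t$.

\subsection{Analysis}

Fix $k$ and write $q=1/\ee$. For $j\in\{1,2\}$ and $0\le x\le k$, let
\[
h_j(x)=\E{\min\{j,\Bin(k,x/k)\}}.
\]
For $x>k$, put $h_j(x)=j$ if $k\ge2$, and $h_j(x)=x$ if $k=1$. On $(0,k)$ we have
$h_j'(x)=\Pr[\Bin(k-1,x/k)\le j-1]$. So $h_j$ is concave and nondecreasing on
$[0,\infty)$, with $h_j(0)=0$.

Give a firing at clock value $s$ and level $j$ the {\em reward} $h_j(ks/n)/j$. The
first claim removes the weights from the problem.

\begin{clm}\label{cl:reward}
$\E{|\alg\cap S_k|}$ is at least the expected total reward of the blind process.
\end{clm}

\begin{proof}
Condition on the history before step $t$, which determines $a_t$. Let
$X=|S_k\cap\{e_1,\ldots,e_t\}|$. This hypergeometric variable is independent of the
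history and of $U_t$, since these depend on the weights only through the relative
order of $e_1,\ldots,e_t$. We have $e_t\in S_k$ if and only if $J_t\le X$, that is,
$U_t\le X/t$. So $e_t\in\alg\cap S_k$ with probability $\E{\min\{a_t,X/t\}}$.

Let $Y_s$ have distribution $\Bin(k,s/n)$. For $0<s\le t$ and $c\ge0$,
\begin{equation}\label{eq:convex}
\E{\min\{c,Y_s/s\}}\le\E{\min\{c,Y_t/t\}}\le\E{\min\{c,X/t\}}.
\end{equation}
For the first inequality, obtain $Y_s$ from $Y_t$ by keeping each success with
probability $s/t$, and apply Jensen's inequality. The second is Hoeffding's theorem
that a concave function of a sample sum has at least as large a mean without
replacement as with replacement \cite[Theorem 4]{Hoeffding63}.

For $z\in(t-1,t]$, let $\sigma(z)$ be the probability of no firing in $(t-1,z)$.
Let $c(z)$ be the hazard rate at time $z$ given this event, so that
$a_t=\int\sigma(z)c(z)\,dz$. If $c(z)>0$, then $c(z)=j/s$ for the level $j$ and the
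clock $s\le t$ of the lane being served. In that case $c(z)$ times the reward is
$h_j(ks/n)/s=\E{\min\{c(z),Y_s/s\}}$. By \eqref{eq:convex}, the expected reward in
step $t$ is at most
\[
\int_{t-1}^t\sigma(z)\,\E{\min\{c(z),X/t\}}\,dz\le\E{\min\{a_t,X/t\}},
\]
where we used $\int\sigma(z)\,dz\le1$. Summing over $t$ proves the claim.
\end{proof}

Next we compute the reward of one lane. For a lane of length $d$, let
$\lambda=kd/n$. The values $\lambda$ of all lanes add up to $k$, and the right side
of \eqref{eq:bench} is $\sum_\ell\min\{1,\lambda_\ell\}$, summed over all lanes
$\ell$.

Let $\theta T$ be the time for which the lane is served before its start time, so
that $\theta\in[0,1]$. Since two lanes are never served together,
\begin{equation}\label{eq:share}
\sum_{\ell:\,T_\ell\le\tau}\theta_\ell T_\ell\le\tau\qquad\text{for every }\tau\ge0.
\end{equation}
The random variable $\theta$ is independent of the lane's own value $Z$. By
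Lemma~\ref{lem:lanes}(ii), the lane fires if and only if $Z\le T+d-\theta T$. Let
$V$ be its expected reward given $\theta$. By \eqref{eq:goal}, \eqref{eq:bench} and
Claim~\ref{cl:reward}, it remains to prove that
\begin{equation}\label{eq:target}
\sum_\ell V_\ell\ge q\sum_\ell\min\{1,\lambda_\ell\}
\qquad\text{whenever the }\theta_\ell\text{ satisfy \eqref{eq:share}.}
\end{equation}

For an ordinary lane, $u=Z/T$ has density $u^{-2}$ on $[1,2)$ and $4u^{-3}$ on
$[2,\infty)$. Hence
\[
V=\int_1^{25/8-\theta}G_\lambda(u)\,du,\qquad\text{where }
G_\lambda(u)=\begin{cases}h_1(\alpha\lambda u)/u^2,&u<2,\\
2h_2(\alpha\lambda u)/u^3,&u\ge2.\end{cases}
\]
Define
\[
P(\lambda)=\int_1^{17/8}G_\lambda(u)\,du,\qquad
B(\lambda)=\int_{17/8}^{25/8}G_\lambda(u)\,du,\qquad
R(\lambda)=P(\lambda)+B(\lambda).
\]
These functions are concave and nondecreasing, and they vanish at $0$. Since
$h_2(x)/x$ is nonincreasing, $G_\lambda$ is decreasing on $[2,\infty)$. Therefore
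\begin{equation}\label{eq:V}
V\ge P(\lambda)+(1-\theta)B(\lambda).
\end{equation}
Thus a lane earns $P$ if it supplies the whole of its own sample, and $R$ if other
lanes supply it. We need the following estimates, which are proved in
Section~\ref{sec:estimates}.

\begin{clm}\label{cl:numbers}
Let $k\ge2$, $\Delta=0.14$ and $\eta=\Delta/k$. Then
\begin{compactenum}
\item[(a)] $P(1)\ge q-\Delta+\eta$ and $R(1)\ge q+\eta$;
\item[(b)] $P(2)\ge q$ and $R(2)\ge q+\Delta+2\eta$;
\item[(c)] $P(\lambda)+B(\lambda)/\lambda\ge q+\eta\lambda$ for $2\le\lambda\le k$.
\end{compactenum}
\end{clm}

The next claim says that each lane has a surplus $\eta\lambda$, apart from a charge
that will telescope.

\begin{clm}\label{cl:lane}
Let $k\ge2$ and $0<\lambda\le k$. If $0\le y\le y'\le\lambda$ and
$y'-y=\theta\lambda$, then
\[
P(\lambda)+(1-\theta)B(\lambda)\ge
q\min\{1,\lambda\}+\eta\lambda-\Delta\big(\min\{1,y'\}-\min\{1,y\}\big).
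\]
\end{clm}

\begin{proof}
Suppose that $\lambda\le1$. By concavity and Claim~\ref{cl:numbers}(a), the left
side is at least
$\lambda(\theta P(1)+(1-\theta)R(1))\ge\lambda(q+\eta-\theta\Delta)$. This equals
the right side.

Now let $\lambda\ge1$. We first show that
\begin{equation}\label{eq:two}
P(\lambda)\ge q+\eta\lambda-\Delta,\qquad
P(\lambda)+B(\lambda)/\lambda\ge q+\eta\lambda.
\end{equation}
For $\lambda\ge2$, this follows from $P(\lambda)\ge P(2)\ge q$,
$\eta\lambda\le\Delta$ and part (c). For $1\le\lambda\le2$, parts (a) and (b) and
concavity give
\[
P(\lambda)\ge q+\eta\lambda-\Delta,\qquad
R(\lambda)\ge q+\eta\lambda+\Delta(\lambda-1).
\]
Since $P+B/\lambda=(1-1/\lambda)P+R/\lambda$, these imply \eqref{eq:two}.

Let $\mu=1-(\min\{1,y'\}-\min\{1,y\})$, the measure of $[0,1]\setminus[y,y']$. The
measure of $[0,\lambda]\setminus[y,y']$ is $(1-\theta)\lambda$, so
$1-\theta\ge\mu/\lambda$. By \eqref{eq:two},
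\[
P+(1-\theta)B\ge(1-\mu)P+\mu(P+B/\lambda)\ge q+\eta\lambda-\Delta(1-\mu).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We verify \eqref{eq:target}. Number the ordinary lanes $1,2,\ldots$ by increasing
length, and let $y_i=\sum_{\ell\le i}\theta_\ell\lambda_\ell$. Their start times
are proportional to their lengths, so \eqref{eq:share} gives $y_i\le\lambda_i$. Let
$\lambda^*$ be the largest $\lambda$ of an ordinary lane, or $0$ if there is none.
Sums below range over the ordinary lanes. The dominant lane, if there is one, gets
the index $0$. Its value $Z$ has density $T_0/s^2$ on $[T_0,\infty)$, and its
length is $\ee T_0$.

\medskip\noindent{\em Case $k\ge2$.}
Apply \eqref{eq:V} and Claim~\ref{cl:lane} to lane $i$ with $y=y_{i-1}$ and
$y'=y_i$, where $y_0=0$. Summing over $i$ gives
\begin{equation}\label{eq:sum}
\sum V_i\ge q\sum\min\{1,\lambda_i\}+\eta\sum\lambda_i-\Delta\min\{1,\lambda^*\}.
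\end{equation}
If there is no dominant lane, then $\eta\sum\lambda_i=\eta k=\Delta$, and
\eqref{eq:target} follows.

If there is one, then $\lambda^*\le k/5$. So it suffices to show that
$V_0\ge q+\Delta\min\{1,k/5\}$. The dominant lane fires whenever $Z\le\ee T_0$, and
$\ee T_0>0.8n$. Hence
\[
V_0\ge\int_{T_0}^{\ee T_0}\frac{T_0}{s^2}\Big(1-\big(1-\tfrac sn\big)^k\Big)ds
\ge q\int_q^1\frac{1-(1-0.8v)^k}{v^2}\,dv.
\]
The last expression increases with $k$. For $k=2$ it equals
$q(1.6-0.64(1-q))>0.439>q+0.056$. For $k=3$ it equals
$q(2.4-1.92(1-q)+0.256(1-q^2))>0.517>q+0.14$. This settles all $k\ge2$.

\medskip\noindent{\em Case $k=1$.}
The values $\lambda$ add up to $1$, so we need a total reward of $q$. Here
$h_1(x)=h_2(x)=x$, which gives $P(\lambda)=\alpha\lambda(\ln2+\frac1{17})$ and
$R(\lambda)=\alpha\lambda(\ln2+\frac9{25})$. By \eqref{eq:V},
\[
V_i\ge\lambda_i(0.495-0.142\,\theta_i)
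\]
for every ordinary lane. If there is no dominant lane, then
$\sum\theta_i\lambda_i\le\lambda^*\le0.8$, and $\sum V_i\ge0.495-0.142\cdot0.8>q$.

If there is a dominant lane, all ordinary lanes start before it, because
$\alpha n/5<0.8n/\ee$. So \eqref{eq:share} gives
$(1-\theta_0)T_0/n\ge\alpha\sum\theta_i\lambda_i$. By concavity of the logarithm
and $\ln(\ee+1)>1.31$,
\[
V_0=\frac{T_0}n\ln(\ee+1-\theta_0)\ge\frac{T_0}n\big(1+0.31(1-\theta_0)\big)
\ge q\lambda_0+0.31\,\alpha\sum\theta_i\lambda_i.
\]
Since $0.31\alpha>0.142$, we get $V_0+\sum V_i\ge q\lambda_0+0.495\sum\lambda_i\ge q$.
\end{proof}

\subsection{Estimates for a single lane}
\label{sec:estimates}

\begin{proof}[Proof of Claim~\ref{cl:numbers}]
We use $q<0.3679$. All decimals are rounded in the safe direction.

\medskip\noindent{\em Part (a).}
Let $b_i=\prod_{m<i}(1-m/k)$. On $[0,k]$ we have $h_1(x)=1-(1-x/k)^k$. Also
$h_2(0)=0$, $h_2'(0)=1$ and $h_2''(x)=-b_3x(1-x/k)^{k-3}$, where $b_3=0$ for $k=2$.
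For an integer $m\ge0$ and $p\in[0,1]$, truncating the binomial expansion of
$(1-p)^m$ after an even power gives an upper bound. Hence
\begin{align*}
h_1(x)&\ge x-\frac{b_2x^2}2,&
h_1(x)&\ge x-\frac{b_2x^2}2+\frac{b_3x^3}6-\frac{b_4x^4}{24},\\
h_2(x)&\ge x-\frac{b_3x^3}6,&
h_2(x)&\ge x-\frac{b_3x^3}6+\frac{b_4x^4}{12}-\frac{b_5x^5}{40}.
\end{align*}
For $\lambda=1$ the arguments are at most $25/17<k$, so these bounds apply. We
integrate the left pair for $P$ and the right pair for $R$:
\begin{align*}
P(1)&\ge\alpha\big(\ln2+\tfrac1{17}\big)-\frac{\alpha^2}2b_2-\frac{\alpha^3}{24}b_3\\
&\ge0.3538-0.1108\,b_2-0.0044\,b_3,\\
R(1)&\ge\alpha\big(\ln2+\tfrac9{25}\big)-\frac{\alpha^2}2b_2-\frac{\alpha^3}8b_3
+\alpha^4\Big(\frac{(25/8)^2-4}{12}-\frac7{72}\Big)b_4
-\alpha^5\,\frac{(25/8)^3-8}{60}\,b_5\\
&\ge0.4955-0.1108\,b_2-0.0131\,b_3+0.018\,b_4-0.009\,b_5.
\end{align*}
Now $b_2=1-1/k$, $b_3\le1-2/k$ and $0\le b_5\le b_4$. So for $k\ge2$,
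\[
P(1)\ge0.2386+\frac{0.1196}k\ge0.2279+\frac{0.14}k,\qquad
R(1)\ge0.3716+\frac{0.137}k\ge0.3679+\frac{0.14}k.
\]

\medskip\noindent{\em Parts (b) and (c) for $k\in\{2,3\}$.}
On $[0,3]$ we have $h_1(x)\ge x-x^2/3+x^3/27$ and $h_2(x)\ge x-x^3/27$. For $k=3$
these are equalities. For $k=2$ they follow from $h_2(x)=\min\{x,2\}$ and from
$h_1(x)=x-x^2/4$ on $[0,2]$, with $h_1=1$ beyond. For $\lambda=2$ the arguments are
at most $50/17<3$. With $v=2\alpha=16/17$, integration gives
\[
P(2)\ge v\big(\ln2+\tfrac1{17}\big)-\frac{v^2}3+\frac{5v^3}{108}>0.451,\qquad
B(2)\ge2v\Big(\frac8{17}-\frac8{25}\Big)-\frac{2v^3}{27}>0.221.
\]
Thus $P(2)>q$ and $R(2)>0.672>q+2\Delta$, which gives (b). For $2\le\lambda\le3$ we
have $P(\lambda)+B(\lambda)/\lambda>0.451+0.221/3>q+\Delta$, which gives (c).

\medskip\noindent{\em Parts (b) and (c) for $k\ge4$.}
Replacing each Bernoulli summand of a binomial variable by a Poisson variable with
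the same mean can only lower the expectation of a concave function. Hence
\[
h_1(x)\ge1-\ee^{-x},\qquad h_2(x)\ge2-(2+x)\ee^{-x}.
\]
For $x>k$ these inequalities are trivial. Let $\tilde G_\lambda\le G_\lambda$ be
obtained by substituting these bounds. On $[1,2)$ and on $[2,\infty)$ respectively,
$\tilde G_\lambda(u)$ equals
\[
\int_0^{\alpha\lambda}u^{-1}\ee^{-zu}\,dz\qquad\text{and}\qquad
2\int_0^{\alpha\lambda}(u^{-2}+zu^{-1})\,\ee^{-zu}\,dz.
\]
Both are convex in $u$, so the midpoint rule gives lower bounds on their integrals.
We use the following values, rounded down.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}\hline
interval & $[1,3/2]$ & $[3/2,2]$ & $[2,17/8]$ & $[17/8,21/8]$ & $[21/8,25/8]$\\ \hline
midpoint $u$ & $5/4$ & $7/4$ & $33/16$ & $19/8$ & $23/8$\\ \hline\hline
$\tilde G_2(u)$ & 0.4426 & 0.2636 & 0.3269 & 0.2309 & 0.1418\\ \hline
$\tilde G_5(u)$ & 0.6062 & 0.3212 & 0.4437 & & \\ \hline
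\end{tabular}
\end{center}
They give $P(2)\ge0.393$, $B(2)\ge0.186$ and $P(5)\ge0.519$. Since $\eta\le0.035$,
we have $R(2)\ge0.579>q+\Delta+2\eta$, and (b) follows. For $2\le\lambda\le5$,
concavity gives $P(\lambda)\ge0.313+0.04\lambda$. Therefore
\[
P(\lambda)+\frac{B(\lambda)}\lambda-q-\eta\lambda
\ge0.005\lambda+\frac{0.186}\lambda-0.055\ge2\sqrt{0.00093}-0.055>0.
\]
For $5\le\lambda\le k$ we have $P(\lambda)\ge0.519>q+\Delta\ge q+\eta\lambda$. This
proves (c).
\end{proof}

\section{Tight bounds for unknown matroids}
\label{sec:unknown}

If the matroid is unknown, the adversary can end the input at any moment by sending
only loops from then on. We show that this is essentially the only difficulty: the
optimal ratio for all matroids is within an additive $1$ of the ratio for rank one.

\subsection{Approximation for the AO-RA-MN and AO-RA-MU models}

Let $e_1,\ldots,e_m$ be the non-loops in order of arrival, where $m\le n$ is not
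known. We define $S_k$ and $J_t$ with respect to these elements, and call $e_t$ a
{\em record} if $J_t=1$. Fix numbers $\beta_1\ge\beta_2\ge\dots>0$ such that
\begin{equation}\label{eq:beta}
\beta_t\le\rho_t:=1-\sum_{i<t}\frac{\beta_i}i\qquad\text{for all }t\le n.
\end{equation}
Algorithm~\ref{alg:unknown} picks one record, by the rule that Oveis Gharan and
Vondr\'ak \cite{OV13} derive for rank one from the linear program of \cite{BJS10}.
It then uses this record as a threshold for the greedy algorithm.

\begin{algorithm}[htb]
\caption{Record-threshold algorithm for unknown matroids}
\label{alg:unknown}
\begin{algorithmic}[1]
\INPUT Numbers $\beta_t$ satisfying \eqref{eq:beta}.
\OUTPUT An independent set $\alg\subseteq E$.
\STATE $\alg\leftarrow\emptyset$.
\FOR{each arriving non-loop $e_t$}
\IF{there is no threshold yet and $e_t$ is a record}
\STATE With probability $\beta_t/\rho_t$, make $e_t$ the threshold and add it to
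$\alg$.
\ELSIF{there is a threshold, $e_t$ is heavier than it, and $\alg+e_t$ is
independent}
\STATE Add $e_t$ to $\alg$.
\ENDIF
\ENDFOR
\RETURN $\alg$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:unknown}
Algorithm~\ref{alg:unknown} is a $1/\beta_n$-approximation. In particular, there is
an $(H_{n-1}+1)$-approximation in the AO-RA-MN model. For every $\eps>0$ there is a
$(2+1/\eps)(1+\ln n)^{1+\eps}$-approximation in the AO-RA-MU model.
\end{theorem}

\begin{proof}
The event that no threshold is set before $e_t$ depends only on
$J_1,\ldots,J_{t-1}$ and the coins. By induction it has probability $\rho_t$. So,
given any values of $J_t,\ldots,J_m$ with $J_t=1$, the element $e_t$ becomes the
threshold with probability $\beta_t$.

Fix $i\le m$ and condition on $S_i=S$. Let $e_t$ be the first element of $S$ to
arrive. With probability $1/i$ it is the lightest element of $S$, and in that case
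it is a record. All of this conditioning concerns only the overall ranks of
$e_t,\ldots,e_m$, which are determined by $J_t,\ldots,J_m$. Hence, with conditional
probability $\beta_t/i\ge\beta_n/i$, the threshold is the $i$-th heaviest element.
When this happens, the algorithm runs greedily on all of $S_i$ and returns a basis
of $S_i$.

These events are disjoint for different $i$. For $i\le k$, the set $S_i$ is a
uniformly random $i$-subset of $S_k$, so
$\E{\rank(S_i)}\ge\frac ik\E{\rank(S_k)}$. Therefore
\[
\E{|\alg\cap S_k|}\ge\sum_{i=1}^k\frac{\beta_n}i\,\E{\rank(S_i)}
\ge\beta_n\,\E{\rank(S_k)},
\]
which is \eqref{eq:goal}.

If $n$ is known, take $\beta_t=1/(H_{n-1}+1)$ for all $t$. Otherwise take
$1/\beta_t=(2+1/\eps)(1+\ln t)^{1+\eps}$. This satisfies \eqref{eq:beta}, because
$\sum_{i\ge1}i^{-1}(1+\ln i)^{-1-\eps}\le1+1/\eps$.
\end{proof}

\subsection{Hardness}

The instances below are those of \cite{OV13}. To deal with algorithms that use the
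numerical values, we apply Ramsey's theorem in the manner of \cite{MSM85,CDFS19}.

\begin{theorem}\label{thm:hard}
Every $\gamma$-approximation for matroids with $n$ elements in the AO-RA-MN model
has $\gamma\ge H_n$. This holds even for matroids of rank one.
\end{theorem}

\begin{proof}
In instance $m$, where $1\le m\le n$, the first $m$ elements are parallel non-loops
and the rest are loops. Fix an algorithm, a small $\delta>0$ and a large $K$. If
$t\le m$, the probability that the algorithm selects $e_t$ depends only on the
first $t$ weights, and not on $m$. For a set $X$ of $t$ weights, let $p_t(X)$ be
the average of this probability over the orderings of $X$ that put the largest
weight last.

Color each $t$-subset $X$ of $\{K,K^2,K^3,\ldots\}$ by
$\lfloor p_t(X)/\delta\rfloor$. Apply the infinite Ramsey theorem for
$t=1,\ldots,n$ in turn. This gives a set $W$ of $n$ weights and numbers $\pi_t$
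such that $\pi_t\le p_t(X)\le\pi_t+\delta$ for every $t$-subset $X$ of $W$. We use
$W$ as the list of weights in all instances.

In instance $n$, the element $e_t$ is a record and is selected with probability at
least $\pi_t/t$. At most one element is selected, so $\sum_{t\le n}\pi_t/t\le1$.

In instance $m$, the expected optimum is at least $w_1m/n$. The algorithm selects
the weight $w_1$ with probability at most $\sum_{t\le m}(\pi_t+\delta)/n$, and
every other weight is at most $w_1/K$. Hence, for every $m$,
\[
\Pi_m:=\sum_{t\le m}\pi_t\ge cm,\qquad\text{where }c=\frac1\gamma-\delta-\frac nK.
\]
Summation by parts gives
\[
1\ge\sum_{t=1}^n\frac{\pi_t}t=\frac{\Pi_n}n+\sum_{m=1}^{n-1}\frac{\Pi_m}{m(m+1)}
\ge cH_n.
\]
Letting $\delta\to0$ and $K\to\infty$ proves the theorem.
\end{proof}

\section{Conclusion and open questions}
\label{sec:open}

With randomly assigned weights and an adversarial order, the optimal ratio is $\ee$
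when the matroid is known, and $\ln n+O(1)$ when only $n$ is known. We leave three
questions. First, our guarantee concerns the sets $S_k$ as a whole. Can one select
the $k$-th heaviest element, for every $k$, with at least $1/\ee$ times the
probability that it lies in $\opt$? Second, we have assumed, as in \cite{OV13},
that the order is fixed in advance. Lemma~\ref{lem:lanes} does not need this, but
Claim~\ref{cl:reward} does not cover an adversary who reacts to the numerical
weights revealed so far. Is the ratio $\ee$ attainable against such an adversary?
Finally, the exact ratio for AO-RA-MN, between $H_n$ and $H_{n-1}+1$, remains to be
determined.

\end{document}
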